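# A short proof of the equilibrium bounds for random one-way Voronoi choice games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ players chooses one of $m$ random points on a circle and wins the arc running clockwise to the next chosen point. The main theorem of Boppana, Hod, Mitzenmacher and Morgan states that the expected number of pure Nash equilibria lies between $0.19^{m-1}m$ and $m$. We give a one-page proof that uses only a linear change of variables, symmetry and Jensen's inequality. It also improves $0.19$ to $1/4$, which is best possible. In a separate section we show that the expectation tends to $me^{1-m}$ as $n\to\infty$.

## 1. Introduction

Each of $n$ players is given $m$ points on a circle of circumference $1$. All $nm$ points are independent and uniform. Each player chooses one of her points, and her payoff is the clockwise distance from it to the next chosen point. A profile of choices is a *pure Nash equilibrium* if no player can increase her payoff by switching to another of her points. Let $N$ be the number of pure Nash equilibria. This is the random maximization version of the *One Way 1-D Simultaneous Voronoi Game* of [1].

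### Previous work

The main result of Boppana, Hod, Mitzenmacher and Morgan [1, Theorem 9] is

$$0.19^{m-1}\,m\;\le\;\mathbb E N\;\le\;m. \tag{1}$$

Har-Peled [3] recently summarized their work, but I know of no other proof of (1) and no improvement of it.

The proof in [1] first writes $\mathbb EN$ as an expectation over random arc lengths. It then uses four ingredients:

1. a representation of the sorted arc lengths by exponential random variables, quoted from [4];
2. the independence of successive ratios of gamma variables, and the moments of the beta distribution;
3. a comparison inequality for products of linear forms in exponential variables, proved by expanding the product and matching terms with Hall's theorem;
4. an identity for harmonic numbers, which leads to the constant $e^{-\pi^2/6}\approx0.193$.

The last step is asymptotic. It needs $\prod_{i=1}^n c_i\ge0.19$, where $c_i=\frac1i\sum_{j=n-i+1}^n\frac{j-1}{j}$. This product is $1/8$ for $n=2$ and $49/324$ for $n=3$, so the argument as written gives the constant $0.19$ only for sufficiently large $n$.

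### What is new

We prove a stronger statement without any of these four ingredients.

**Theorem 1.** *For all $n\ge2$ and $m\ge1$,*

$$m\Big(1-\frac1n\Big)^{n(m-1)}\;\le\;\mathbb EN\;\le\;m .$$

Bernoulli's inequality gives $(1-1/n)^{n/2}\ge1/2$ for $n\ge2$, and $N=m$ when $n=1$. Hence

$$4^{-(m-1)}\,m\;\le\;\mathbb EN\;\le\;m\qquad\text{for all }n,m\ge1, \tag{2}$$

which contains (1).

Section 2 is the whole proof. Step 1 is the elementary reduction of [1], written without sorting the arcs. Step 2 evaluates the same expectation as the upper bound in [1], but by a single linear map. This map is known in statistics as Durbin's transformation [2], and we prove what we need about it.

The new idea is in Step 3. A player's chance of being content is reduced by a term that depends on the arc just behind her. In [1] this term is replaced by its worst case, and ingredients 3 and 4 are then needed to estimate the resulting product. We instead average the term over the order of the arcs, which makes the estimate immediate.

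Section 3 is not needed for Theorem 1. It shows that the constant $1/4$ is optimal and that the lower bound of Theorem 1 is asymptotically exact.

## 2. Proof of Theorem 1

Put $r=m-1$. We ignore ties, which have probability zero. We use the fact that an affine bijection between two simplices has constant Jacobian, and so carries the uniform distribution to the uniform distribution.

Consider the profile in which everyone chooses her first point. These points cut the circle into arcs of lengths $a_1,\dots,a_n$, listed clockwise from the point of player 1, with indices modulo $n$. The partial sums $a_1+\dots+a_k$ for $k<n$ are a sorted sample of $n-1$ independent uniform points of $[0,1]$. So $a=(a_1,\dots,a_n)$ is uniform on the simplex $\{a_i\ge0,\ \sum_i a_i=1\}$. In particular, its law is invariant under permutations of the coordinates.

Let $b=(b_1,\dots,b_n)$ be the increasing rearrangement of $a$, and define

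$$q_i=\sum_{j\ne i-1}\min(a_i,a_j),\qquad u_i=\sum_{j=1}^n\min(a_i,a_j),\qquad W=\prod_{i=1}^n u_i^{\,r}.$$

**Step 1: a formula for $\mathbb EN$.** Suppose the owner of arc $i$ moves to a uniform random point. If she lands in arc $i-1$, she has lengthened her own arc and gains. If she lands in an arc $j\ne i-1$, her new payoff is the distance to the clockwise end of that arc. This is at most $a_i$ on a part of length $\min(a_i,a_j)$. So she fails to gain with probability $q_i$.

Given the first points, the $r$ unused points of each player are all independent and uniform. All $m^n$ profiles are equally likely to be equilibria, so

$$\mathbb EN=m^n\;\mathbb E\prod_{i=1}^n q_i^{\,r}. \tag{3}$$

**Step 2: the upper bound.** The numbers $u_1,\dots,u_n$ are a rearrangement of

$$v_k=b_1+\dots+b_{k-1}+(n-k+1)\,b_k\qquad(1\le k\le n).$$

In particular, $W$ is a function of $b$. We have $v_n=\sum_k b_k$ and, with $b_0=v_0=0$,

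$$v_k-v_{k-1}=(n-k+1)(b_k-b_{k-1}). \tag{4}$$

So $b\mapsto v$ is a linear bijection from $\{0\le b_1\le\dots\le b_n,\ \sum_k b_k=1\}$ onto $\{0\le v_1\le\dots\le v_n=1\}$. Since $b$ is uniform on the first simplex, $v$ is uniform on the second. That is, $v_1,\dots,v_{n-1}$ are distributed as a sorted sample of $n-1$ independent uniform points of $[0,1]$. Sorting does not change a product, so

$$\mathbb EW=\Big(\int_0^1t^r\,dt\Big)^{n-1}=m^{1-n}. \tag{5}$$

Since $q_i\le u_i$, equations (3) and (5) give $\mathbb EN\le m$.

**Step 3: the lower bound.** Let $s_i=\sum_{j\ne i}\min(a_i,a_j)$. Both $q_i$ and $s_i$ omit one term of the sum $u_i$, and $s_i$ omits a largest one. Hence $q_i\ge s_i$, and

$$z_i:=\frac{u_i}{q_i}=1+\frac{\min(a_i,a_{i-1})}{q_i}\;\le\;1+\frac{\min(a_i,a_{i-1})}{s_i}.$$

The $n-1$ fractions $\min(a_i,a_j)/s_i$ with $j\ne i$ sum to $1$. They have the same conditional mean given $b$, because swapping two coordinates other than $a_i$ preserves the law of $a$ and changes neither $b$ nor $s_i$. Therefore

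$$\mathbb E[z_i\mid b]\le1+\frac1{n-1}=\Big(1-\frac1n\Big)^{-1}.$$

The function $\prod_i z_i^{-r}=\exp(-r\sum_i\log z_i)$ is convex on $(0,\infty)^n$, being the exponential of a convex function. By Jensen's inequality,

$$\mathbb E\Big[\prod_i q_i^{\,r}\Bigm| b\Big]=W\,\mathbb E\Big[\prod_i z_i^{-r}\Bigm| b\Big]\;\ge\;W\prod_i\big(\mathbb E[z_i\mid b]\big)^{-r}\;\ge\;W\Big(1-\frac1n\Big)^{nr}.$$

Taking expectations and using (3) and (5) gives $\mathbb EN\ge m(1-1/n)^{nr}$. $\qquad\blacksquare$

## 3. Supplement: sharpness

The upper bound in (2) is attained at $n=1$. For $n=2$ we have $q_i=a_i$, so (3) gives

$$\mathbb EN=m^2\int_0^1\big(t(1-t)\big)^{m-1}dt\;\le\;m^2\,4^{-(m-1)}.$$

Letting $m\to\infty$ shows that no bound $\mathbb EN\ge c^{m-1}m$ with $c>1/4$ holds for all $n$ and $m$.

For many players, the lower bound of Theorem 1 gives the true limit.

**Theorem 2.** *For each fixed $m\ge1$, as $n\to\infty$,*

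$$\mathbb EN=me^{1-m}+O\Big(\frac{\log n}{n}\Big).$$

*Proof.* Implied constants depend only on $m$. Theorem 1 gives $\mathbb EN\ge me^{-r}-O(1/n)$, so only the upper bound remains. Let $n\ge3$ and keep the notation of Section 2.

Put $p_{kl}=\min(b_k,b_l)/v_k$. Each row of this matrix sums to $1$ and has a largest entry on the diagonal, so $p_{kk}\ge1/n$. Summing $b_n\min(b_k,b_l)\ge b_kb_l$ over $l$ gives $b_nv_k\ge b_k$. So every entry is at most $b_n$.

Let $\pi(k)$ be the rank of the arc immediately preceding the $k$th shortest arc, and put $S=\sum_k p_{k,\pi(k)}$. Then

$$\prod_i q_i^{\,r}=W\prod_k\big(1-p_{k,\pi(k)}\big)^r\le We^{-rS}. \tag{6}$$

Given $b$, the permutation $\pi$ is a uniform $n$-cycle. Hence

$$\mu:=\mathbb E[S\mid b]=\frac1{n-1}\sum_k\sum_{l\ne k}p_{kl}=\frac{n-\sum_kp_{kk}}{n-1}\in[\,1-b_n,\;1\,].$$

For $k\ne k'$, prescribed values of $\pi(k)$ and $\pi(k')$ occur in either none or $(n-3)!$ of the $(n-1)!$ cycles. Separating the squares from the cross terms in $S^2$ gives

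$$\mathbb E[S^2\mid b]\le b_n\mu+\frac{\big((n-1)\mu\big)^2}{(n-1)(n-2)}\le b_n+1+\frac1{n-2}.$$

Thus $\mathbb E[(S-1)^2\mid b]\le3b_n+1/(n-2)$. Since $S\ge0$, Taylor's theorem gives

$$e^{-rS}\le e^{-r}+re^{-r}(1-S)+\tfrac12r^2(S-1)^2,$$

and so $\mathbb E[e^{-rS}\mid b]\le e^{-r}+O(b_n+1/n)$.

Write $\mathbb E^*X=\mathbb E[WX]/\mathbb EW$. By (3), (5) and (6),

$$\mathbb EN\le me^{-r}+O\big(\mathbb E^*b_n+1/n\big). \tag{7}$$

It remains to bound $\mathbb E^*b_n$. By (4),

$$b_n=\sum_{k=1}^n\frac{v_k-v_{k-1}}{n-k+1},$$

which is decreasing in each of $v_1,\dots,v_{n-1}$. Under $\mathbb E$, these variables are a sorted sample of independent uniforms $U_1,\dots,U_{n-1}$, and each gap $v_k-v_{k-1}$ has mean $1/n$. Under $\mathbb E^*$, their density is proportional to $\prod_k v_k^{m-1}$, so they are distributed as the sorted values of $U_1^{1/m},\dots,U_{n-1}^{1/m}$. Since $U_j^{1/m}\ge U_j$,

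$$\mathbb E^*b_n\le\mathbb Eb_n=\frac1n\sum_{j=1}^n\frac1j=O\Big(\frac{\log n}n\Big).$$

Substituting in (7) completes the proof. $\qquad\blacksquare$

Section 4 of [1] asks whether the random game has a pure equilibrium with high probability, or has none with high probability. Theorem 2 and Markov's inequality rule out the first alternative: for every fixed $m\ge2$,

$$\limsup_{n\to\infty}\ \Pr(N\ge1)\le me^{1-m}\le\frac2e<1 .$$

We do not decide whether this probability stays bounded away from $0$.
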